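\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[breaklinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\ER}{\texorpdfstring{\ensuremath{\exists\mathbb R}}{ER}}
\renewcommand{\vec}{\mathbf}
\let\epsilon=\varepsilon
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Rigid Foldability is \ER-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In rigid origami, the faces of a crease pattern are stiff panels and the creases are hinges. The first question about such a mechanism is whether it can leave its unfolded state. For one vertex there is a simple criterion~\cite{vertices}. For many vertices, Akitaya, Demaine, Horiyama, Hull, Ku and Tachi~\cite{source} studied the first two of the following problems; we also treat the third.
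\begin{description}
\item[Rigid foldability with optional creases] Is there a motion that folds at least one crease?
\item[Rigid foldability using all creases] Is there a motion that folds every crease?
\item[Assigned rigid foldability] Is there a motion that folds every crease in a prescribed direction, mountain or valley?
\end{description}
They proved strong NP-hardness with optional creases, and weak NP-hardness for a finite-precision version of the problem using all creases. They noted the upper bound \ER, the complexity class of the existential theory of the reals. They asked for a tight lower bound, and whether their two problems differ in difficulty. To our knowledge their lower bounds have not been improved; see Eppstein~\cite{eppstein} for recent work on other folding problems. For linkages, flexibility is known to be \ER-complete~\cite{schaefer}, even without crossings~\cite{linkages}, but those constructions do not produce a sheet of paper without holes.

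We answer both questions: \emph{all three problems are \ER-complete}, even when the paper is a simple polygon and every vertex has degree at most six (Theorem~\ref{thm:main}). Thus the three problems are equivalent in polynomial time, and none is in NP unless $\mathrm{NP}=\ER$. The hardness in~\cite{source} comes from choosing a folding mode at each vertex. Ours persists when the mountains and valleys are given. A separate, short reduction shows that rigid foldability using all creases is \emph{strongly} NP-hard, even for flat-foldable vertices of degree four on convex paper (Theorem~\ref{thm:strong}).

Several tools come from earlier work. The second-order equations of Section~\ref{sec:second} are the zero-area reciprocal diagrams of Demaine et al.~\cite{reciprocal}; see also Chen and Santangelo~\cite{branches}. Solving a vertex for three of its creases is the approach of Zimmermann, Shea and Stankovi\'c~\cite{units}. Relaxing equations by a doubly exponentially small amount follows Schaefer and \v Stefankovi\v c~\cite{fixed}. Working at such a small scale that only the leading Taylor terms matter follows Miltzow and Schmiermann~\cite{ccsp}. The main new ingredient is a triangulated strip that carries many real variables at once and lets us read any linear form in them from its boundary. It replaces crossover gadgets.

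\subsection{Mathematical Model}

We use the model of~\cite{source}. The paper is a simple polygon $M$, and a \emph{crease pattern} is a plane straight-line graph on $M$. A crease $e$ has a fold angle $\rho_e$, positive for a valley and negative for a mountain. Put $t_e=\tan(\rho_e/2)$. Since $M$ is simply connected, the panels fit together exactly when the rotations about the creases at each interior vertex compose to the identity~\cite{belcastro}. Let $\vec u_1,\dots,\vec u_k$ be the unit vectors along these creases in cyclic order, regarded as imaginary quaternions. The condition is
\begin{equation}\label{eq:exact}
\operatorname{Im}\bigl[(1+t_1\vec u_1)\cdots(1+t_k\vec u_k)\bigr]=0 .
\end{equation}

Small solutions have no self-intersection. Indeed, on every face the derivative of the folding map is close to that of the inclusion $M\subset\R^3$, and distances within $M$ are at most a constant times Euclidean distances.

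\subsection{Computational Model}

\begin{definition}[Rigid Foldability]
The input is a crease pattern on $M$, with all coordinates rational. A \emph{motion} is a continuous path of solutions of~\eqref{eq:exact} starting at $t=0$. It \emph{uses all creases} if every $t_e$ is strictly monotone. In the \emph{assigned} problem the sign of each $t_e$ is also prescribed. With \emph{optional creases}, each $t_e$ is strictly monotone or identically zero, and not all are zero.
\end{definition}

The first and last of these are the exact problems of~\cite{source}. Hardness is \emph{strong} if it holds with all numerators and denominators written in unary. The class \ER\ consists of the problems that reduce in polynomial time to deciding existential sentences over $(\R,+,\cdot,<)$.

\begin{lemma}\label{lem:small}
There is a constant $c$ with the following property. If $\Phi(\eta)$ is an existential formula of length $\ell\ge2$ with one free variable, then its truth value is constant for $0<\eta\le 2^{-2^{\ell^c}}$.
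\end{lemma}
\begin{proof}
By quantifier elimination~\cite[Chapter~14]{BPR}, $\Phi$ is equivalent to a Boolean combination of sign conditions on integer polynomials in $\eta$ whose degrees and coefficient bit lengths are at most $2^{\ell^{O(1)}}$. Apply Cauchy's lower bound to their nonzero roots.
\end{proof}

For completeness we prove the upper bound, by the standard argument~\cite{schaefer}.

\begin{lemma}\label{lem:member}
All three problems belong to \ER.
\end{lemma}
\begin{proof}
Let $S$ be the set of solutions of~\eqref{eq:exact} that are nonzero, nowhere zero, or of the prescribed signs, according to the problem. A motion shows that $0\in\overline S$. Conversely, if $0\in\overline S$, the curve selection lemma~\cite[Chapter~3]{BPR} gives a continuous semialgebraic path that starts at $0$ and then lies in $S$. On an initial interval each coordinate is constant or strictly monotone, so this is a motion of the required kind.

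The statement ``some $t\in S$ has $\|t\|<\eta$'' has an existential formula of polynomial length, with auxiliary variables for unit vectors and partial products. By Lemma~\ref{lem:small}, it suffices to test one value of $\eta$, which polynomially many squarings define.
\end{proof}

\section{Rigid Origami Basics}

\subsection{Second-Order Equations}\label{sec:second}

For each crease choose a nonzero rational \emph{vector} parallel to it, up to sign, and give the crease a real \emph{weight}. Its \emph{force} at an endpoint is the weight times the vector, oriented away from that endpoint. Weights form a \emph{second-order solution} if the forces $\vec f_1,\dots,\vec f_k$ around every interior vertex satisfy
\begin{equation}\label{eq:second}
\sum_i\vec f_i=0,\qquad \sum_{i<j}\det(\vec f_i,\vec f_j)=0 .
\end{equation}
In words, the forces are the sides of a closed polygon of signed area zero. This condition is homogeneous in the weights and invariant under invertible linear maps of the plane. Changing the vector of a crease rescales its weight by a positive factor. A solution is \emph{regular} if the Jacobian of all the equations~\eqref{eq:second} has full row rank.

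\begin{lemma}\label{lem:lift}
If zero is the only second-order solution, then $t=0$ is an isolated solution of~\eqref{eq:exact}. If there is a regular second-order solution with no zero weight, then there is a motion using all creases, with the signs of those weights.
\end{lemma}
\begin{proof}
The two components of~\eqref{eq:exact} in the plane of the paper have the form $\sum t_i\vec u_i+O(\|t\|^3)$. The normal component is $\sum_{i<j}t_it_j\det(\vec u_i,\vec u_j)+O(\|t\|^4)$. Substitute $t_e=\tau\ell_ex_e$, where $\ell_e$ is the length of the vector of $e$, and divide by $\tau$ and $\tau^2$ respectively. The result is a polynomial system in $(x,\tau)$ that equals~\eqref{eq:second} at $\tau=0$.

If nonzero solutions $t$ tend to $0$, normalize $\|x\|=1$ and take a convergent subsequence. Its limit is a nonzero second-order solution. At a regular solution, the implicit function theorem gives an analytic family $x(\tau)$. If $x_e(0)\ne0$, then $\tau\ell_ex_e(\tau)$ is strictly monotone near $\tau=0$.
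\end{proof}

\subsection{Vertices with Three Outputs}

A \emph{fan vertex} has three consecutive creases, its \emph{outputs}, spanning an angle less than $\pi$. Its other creases are \emph{inputs}. After rescaling, the outputs have vectors $\vec e_1,\vec e_1+\vec e_2,\vec e_2$ and weights $o_1,o_2,o_3$. Work in the basis $\vec e_1,\vec e_2$. Let the input forces sum to $-P\vec e_1-Q\vec e_2$, and let $W=\sum_{i<j}\det(\vec f_i,\vec f_j)$ over the inputs in counterclockwise order. The outputs contribute $o_1o_2+o_1o_3+o_2o_3$ to the quadratic equation, and the mixed terms cancel. So~\eqref{eq:second} becomes
\begin{equation}\label{eq:fan}
o_1+o_2=P,\qquad o_2+o_3=Q,\qquad o_2^2=PQ+W .
\end{equation}
The next lemma can be read off from these equations.

\begin{lemma}\label{lem:fan}
The inputs of a fan vertex allow at most two choices of outputs, distinguished by the sign of the middle output. The outputs are bounded by a constant times the largest input in absolute value. If the middle output is nonzero, the Jacobian with respect to the outputs is nonsingular.\qed
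\end{lemma}

We need two special cases. A \emph{lattice vertex} consists of three lines through a point. It has inputs $x,y,z$ along $-\vec e_1,-\vec e_1-\vec e_2,-\vec e_2$ and opposite outputs $x',y',z'$. Here $W=PQ-y^2$, so
\begin{equation}\label{eq:lattice}
x'+y'=x+y,\qquad z'+y'=z+y,\qquad y^2+y'^2=2(x+y)(z+y).
\end{equation}

A \emph{rail vertex} is specified by a basis $(\vec d,\vec u)$ and rationals $s$ and $D>0$ (Figure~\ref{fig}). Its weights $L,R,b,g,h$ lie along $-\vec d$, $\vec d$, $-\vec u$, $\vec u+s\vec d$, $\vec u+(s+D)\vec d$, respectively. It is a fan vertex with outputs $g,h,R$. Its equations are
\begin{equation}\label{eq:rail}
g+h=b,\qquad L-R=sb+Dh,\qquad (L+R)b+Dgh=0,
\end{equation}
and they imply
\begin{equation}\label{eq:rail2}
2Lb=sb^2+Dh^2,\qquad 2Rb=-(s+D)b^2+Dg^2 .
\end{equation}
Omitting a crease from either vertex amounts to setting its weight to zero.

\begin{figure}[t]
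\centering
\begin{tikzpicture}[scale=.8,every node/.style={font=\small}]
\draw (-1.3,0) node[left]{$L$} -- (1.3,0) node[right]{$R$};
\draw (0,-1.2) node[below]{$b$} -- (0,0) -- (-.4,1.2) node[above]{$g$};
\draw (0,0) -- (.9,1.2) node[above]{$h$};
\begin{scope}[shift={(4.8,0)}]
\draw (-1.7,0) node[above]{tail} -- (.6,0) node[below right]{$Z'$} -- (0,-1.2) -- (-.6,0) node[below left]{$Z$} -- (-.4,.9);
\draw (.6,0)--(1.5,.2) (.6,0)--(1.4,.5) (.6,0)--(1.2,.8);
\end{scope}
\begin{scope}[shift={(10.5,0)}]
\draw (-3,.5)--(0,0)--(-3,.75);
\draw (-1,0)--(7,0);
\draw (0,0) node[below]{$V_0$} -- (2,-1) node[below]{$T_1$} -- (2,.6);
\draw (2,0) node[below right]{$V_1$} -- (4,1) node[above]{$T_2$} -- (4,-.6);
\draw (4,0) node[above right]{$V_2$} -- (6,-1) node[below]{$T_3$} -- (6,.6);
\draw (6,0) node[below right]{$V_3$} -- (7,.5);
\end{scope}
\end{tikzpicture}
\caption{A rail vertex, a lock, and a clamp with $N=3$. The locks of the clamp, at $T_1,T_2,T_3$ and $V_3$, are not drawn.}
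\label{fig}
\end{figure}

\subsection{Flat-Foldable Vertices of Degree Four}

Let creases $c_0,\dots,c_3$ bound consecutive sector angles $\alpha,\beta,\pi-\alpha,\pi-\beta$, with $\alpha$ between $c_0$ and $c_1$. By~\cite[Section~2.1]{source}, the exact solutions $(t_0,\dots,t_3)$ are the multiples of $(1,-p_a,1,p_a)$ and of $(-p_b,1,p_b,1)$, where
\[
p_a=\frac{1-\tan\frac\alpha2\tan\frac\beta2}{1+\tan\frac\alpha2\tan\frac\beta2},\qquad
p_b=\frac{\tan\frac\beta2-\tan\frac\alpha2}{\tan\frac\beta2+\tan\frac\alpha2}.
\]
Take $\alpha=\pi-\phi$ with $0<\phi<\pi/2$. For $\beta=\pi/2$ we get a \emph{choice vertex}. Both modes fold all four creases, and $t_1/t_0=q^{\pm1}$, where $\tan\frac\phi2=\frac{q-1}{q+1}$. For $\beta=\alpha$ we get a \emph{Miura vertex}. Only one mode folds all four creases, and it has $t_1=t_0\cos\phi$.

\section{Rigid Foldability using All Creases is Strongly NP-hard}

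\begin{theorem}\label{thm:strong}
Rigid foldability using all creases is strongly NP-hard, even if the paper is convex and all interior vertices are flat-foldable of degree four.
\end{theorem}

We keep the cycle of choice vertices and the mirror pair of Miura vertices from~\cite{source}. Instead of approximating exponentials, we encode a product equation exactly. The idea is that of the strongly NP-hard problem \textsc{Product Partition}~\cite{product}; we need factors close to $1$, so we give the whole reduction.

\begin{proof}
We reduce from \textsc{Exact Cover by 3-Sets}~\cite{GJ}. Give each set $S$ an unknown $\sigma_S\in\{\pm1\}$, and add an unknown $\tau\in\{\pm1\}$. For each element $j$, lying in $n_j$ sets, write $\sum_{S\ni j}\sigma_S+(n_j-2)\tau=0$. These equations say that the sets with $\sigma_S=\tau$ form an exact cover. Expand $(n_j-2)\tau$ into $n_j$ terms $\tau$ and two terms $-\tau$. Give each term its own copy of $\tau$, and link all copies by a chain of equalities. We obtain a system $\sum_{i=1}^m a_{ji}\sigma_i=0$ with $a_{ji}\in\{0,\pm1\}$, in which each unknown occurs between one and three times.

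By Chebyshev's estimates, there is a polynomially bounded $K\ge7m$ such that each equation can be given its own prime $p_j\in(K,2K)$. The numbers $r_j=(p_j+1)/p_j$ are multiplicatively independent, because all prime factors of $p_j+1$ are at most $K$. Put $q_i=\prod_jr_j^{a_{ji}}\ne1$. The system is solvable exactly when
\begin{equation}\label{eq:product}
q_1^{\pm1}\cdots q_m^{\pm1}=1
\end{equation}
for some signs. Inverting where necessary, we may assume $1<q_i\le1+7/K$. Define $\phi_i$ by $\tan\frac{\phi_i}2=\frac{q_i-1}{q_i+1}$, so that $0<\phi_i<1/m$.

Let $\vec u_{2i-1}$ be the unit vector at angle $2\arctan(i/m)$, and let $\vec u_{2i}$ be its rotation by $\phi_i$. These $2m$ vectors are rational, and their angles increase strictly within $(0,\pi)$. Clear the denominators of each. The resulting vectors, followed by their negatives, are the sides of a convex polygon with polynomially bounded integer coordinates.

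Make the corner between directions $\vec u_{2i-1}$ and $\vec u_{2i}$ a choice vertex, by adding the two outward normals as creases. Truncate each of the remaining corners at distance $1/3$ along both sides. The two new corners have the same turning angle, which is less than $\pi/2$. Make both Miura vertices, with the new short side as $c_1$. When all creases fold, the two long sides at a truncation have equal values of $t$. Going once around the polygon, we see that a nowhere zero solution of~\eqref{eq:exact} exists exactly when~\eqref{eq:product} is solvable. The small positive multiples of such a solution form a motion.

The outward creases come from the sides by quarter turns and reflections, so their directions have polynomially bounded integer coordinates. Let $M$ be the truncated polygon dilated by $1+\epsilon$ about the original center. Each outward crease leaves the supporting line of an incident side at an angle at least $1/\mathrm{poly}$, so it reaches $\partial M$ within distance $\epsilon\cdot\mathrm{poly}$. An inverse-polynomial $\epsilon$ therefore prevents crossings, and all numerators and denominators remain polynomially bounded.
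\end{proof}

\section{Rigid Foldability is \ER-complete}

\begin{theorem}\label{thm:main}
Rigid foldability with optional creases, rigid foldability using all creases, and assigned rigid foldability are \ER-complete. Moreover, given a crease pattern of maximum degree six on a simple polygon and a mountain--valley assignment, it is \ER-hard to distinguish between the following cases.
\begin{description}[nosep]
\item[Yes:] There is a motion using all creases with the given assignment.
\item[No:] The unfolded state is an isolated solution of~\eqref{eq:exact}.
\end{description}
\end{theorem}

By Lemma~\ref{lem:lift} we may work entirely with the second-order equations. From now on, a \emph{solution} of a pattern means a second-order solution. We encode homogeneous quadratic equations in a vector $\xi\in\R^n$, which appears as a small perturbation of a fixed \emph{background} solution. The pattern has three main parts.
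\begin{enumerate}
\item A triangulated strip, the \emph{bus}, carries $\xi$ from left to right.
\item For each equation, a \emph{reader} above the bus computes three linear forms in $\xi$, up to higher-order terms, and imposes a quadratic relation on them.
\item At the left end, \emph{clamps} force $\xi$ to be nonzero and doubly exponentially small, unless every weight in the pattern vanishes.
\end{enumerate}
Each fan vertex has a second branch, and we must also make sure that these branches create no false solutions.

\subsection{The Equations}

We reduce from ETR-INV, which is \ER-complete~\cite{gallery}: decide whether equations of the forms $v=1$, $v+v'=v''$ and $vv'=1$ have a common solution with all variables in $[1/2,2]$.

\begin{lemma}\label{lem:algebra}
From an ETR-INV instance one can compute in polynomial time an even $n\ge6$ and rational linear forms $A_j,B_j,C_j$ on $\R^n$ such that the quadratic forms $q_j=C_j^2-A_jB_j$ have the following properties.
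\begin{enumerate}[label=(\alph*),nosep]
\item For a no-instance, their only common zero is $0$.
\item For a yes-instance, they have a common zero in $(1,2)^n$ at which the differentials $dq_j$ are linearly independent and $0<2C_j<B_j$ for all $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first build equations $C^2=AB$ with affine forms. For each constraint $vv'=1$, introduce variables $p_\pm$ with $((4+v\pm v')/20)^2=p_\pm\cdot1$. Then $vv'=100(p_+-p_-)-4v'$. Each original constraint, and each range, now becomes a pair of affine inequalities $F\ge0$.

Relax these to $F+\epsilon\ge0$. By compactness, a no-instance stays infeasible for all sufficiently small $\epsilon>0$. Put $\epsilon_0=1/4$ and introduce variables $\epsilon_k$ with $\epsilon_{k-1}^2=\epsilon_k\cdot1$. By Lemma~\ref{lem:small}, we may take $\epsilon=\epsilon_k$ for a polynomially bounded $k$.

For each form $A=(F+\epsilon)/5$, and for each form $A=v/5$ with $v$ an original variable, a $p_\pm$ or an $\epsilon_k$, introduce a variable $s$ with
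\begin{equation}\label{eq:slack}
s^2=A(5-A).
\end{equation}
This forces $A\ge0$, so we can discard the inequalities. Add variables $v$ with $v^2=\frac1{16}\cdot1$ until the number of variables is odd and at least five.

For a no-instance, the system is infeasible. For a yes-instance, extend an exact solution, taking positive square roots. Every $A$ in~\eqref{eq:slack} lies in $(0,1)$, all variables lie in $(0,2]$, and every equation has $0<2C<B$. Each equation introduced a new variable, with respect to which its derivative is nonzero. So the differentials are independent.

Now homogenize with a variable $v_0$. If $v_0=0$, then~\eqref{eq:slack} reads $s^2=-A^2$ and the padding equations read $v^2=0$, so all variables vanish. This proves~(a). For~(b), scale the solution so that $v_0=11/10$, and use $v_0$ and the forms $v_0+v/3$ as coordinates.
\end{proof}

\subsection{The Gadgets}

We draw the creases first and cut out the paper last. A \emph{stub} is a crease with a free end, where no equation is imposed. Changing its length does not affect the equations. Gadgets are attached at free ends.

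A \emph{good extension} of a solution to a gadget gives nonzero weights to the new creases, satisfies the new equations, and has a nonsingular Jacobian at each new vertex with respect to its three outputs. Vertices will always be added in an order in which their outputs are new creases. The Jacobian is then block triangular, so \emph{a good extension of a regular solution is regular}.

\subsubsection{Locks and Turns}

A lock restricts the ratio of two weights.

\begin{lemma}\label{lem:lock}
Let two consecutive stubs at a vertex enclose an angle less than $\pi$ and have weights $x,x'$. For rationals $r\ne0$ and $0<\sigma<1$, one can attach a \emph{lock} with the following properties, where $\theta=x'/(rx)$.
\begin{enumerate}[label=(\alph*),nosep]
\item If $x=x'=0$, all weights of the lock vanish.
\item If $x\ne0$, every solution has $\sigma(1+\theta^2)\le2\theta$.
\item If $x\ne0$ and $\sigma\le\theta\le1/\sigma$, there is a good extension whose signs depend only on the sign of $x$.
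\end{enumerate}
\end{lemma}
\begin{proof}
Join the ends $Z,Z'$ of the two stubs (Figure~\ref{fig}). Make $Z$ a rail vertex with $b=x$, with $R$ on $ZZ'$, with $s=-2r$, and with $h$ omitted. Its equations are
\[
g=x,\qquad R-L=2rx,\qquad (L+R)x=0 .
\]
If $x\ne0$, they give $R=rx$ and $L=-rx$, with nonsingular Jacobian in $L,g,R$. We call the stub $L$ the \emph{tail} of the lock.

Choose a basis in which the vectors of $R$ and $x'$, pointing away from $Z'$, are $-\vec e_1+\sigma\vec e_2$ and $\sigma\vec e_1-\vec e_2$. Make $Z'$ a fan vertex in this basis. Then $P=R-\sigma x'$, $Q=x'-\sigma R$ and $W=(1-\sigma^2)Rx'$, so
\[
o_2^2=2Rx'-\sigma(R^2+x'^2).
\]
This gives~(b). If $x'=0$, it forces $R=0$, and~(a) follows. In~(c), $W>0$, and $P$ and $Q$ are zero or have the sign of $R$. Choose $o_2$ with the opposite sign to $R$. Then $o_1$ and $o_3$ have the sign of $R$.
\end{proof}

\begin{lemma}\label{lem:turn}
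Let a stub have vector $\vec u$, pointing to its free end, and weight $b$. For any rational $\vec d$ not parallel to $\vec u$ and any rational $\kappa\ne0$, one can attach a \emph{turn} with a stub along $\vec d$ whose weight is $\kappa b$ in every solution. If $b=0$, all weights of the turn vanish. Otherwise there is a good extension whose signs depend only on the sign of $b$.
\end{lemma}
\begin{proof}
Use a rail vertex with $L$ omitted and $s=-D/4$. Its two branches are
\[
(g,h,R)=\bigl(\tfrac12,\tfrac12,-\tfrac D4\bigr)b
\qquad\text{and}\qquad
(g,h,R)=\bigl(\tfrac32,-\tfrac12,\tfrac{3D}4\bigr)b .
\]
Attach a lock to $(g,h)$ with $\sigma=1/2$. For $\kappa<0$ take $D=-4\kappa$ and $r=1$. For $\kappa>0$ take $D=4\kappa/3$ and $r=-1/3$. When $b\ne0$, the desired branch has $\theta=1$ and the other has $\theta<0$. Apply Lemmas~\ref{lem:fan} and~\ref{lem:lock}.
\end{proof}

\subsubsection{Clamps}

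A clamp uses repeated squaring to force two weights to be nearly, but not exactly, opposite.

\begin{lemma}\label{lem:clamp}
Let $N\ge1$ and $\delta=2^{-2^{N-1}}$. Suppose two nonparallel stubs, with weights $g_0,h_0$, end at the same point. One can attach there a \emph{clamp} with $O(N)$ vertices, outside the smaller angle between the stubs, with the following properties.
\begin{enumerate}[label=(\alph*),nosep]
\item In every solution, either $g_0$, $h_0$ and all weights of the clamp vanish, or $g_0\ne0$ and $0<|1+h_0/g_0|\le\delta$.
\item There is $\eta\in(0,\delta]$, depending only on $N$, such that a good extension exists whenever $g_0\ne0$ and $\eta\le1+h_0/g_0\le2\eta$. Its signs depend only on the sign of $g_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By affine invariance, let the common point be $V_0=(0,0)$, and let the two vectors pointing away from it be $(-6,1)$ and $(-4,1)$. For $1\le j\le N$, put $V_j=(2j,0)$ and $T_j=(2j,(-1)^j)$, and draw the triangle $V_{j-1}T_jV_j$ (Figure~\ref{fig}). Every $V_j$ is a rail vertex with $\vec d=(1,0)$ and $D=2$. Its weights carry the subscript $j$.

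At $V_0$ take $\vec u=(-2,1)$ and $s=-4$, and regard $L_0,b_0,R_0$ as the outputs. Thus $b_0$ lies on $V_0T_1$. At $V_j$ with $j\ge1$, take $\vec u=V_j-T_j$ and $s=0$. Thus $h_j$ lies on $V_jT_{j+1}$ for $j<N$. At each $T_j$ put a turn toward $V_j$ with $\kappa=1/16$. Finally, lock $(R_N,h_N)$ with $r=1/128$ and $\sigma=1/2$. Equations~\eqref{eq:rail} and~\eqref{eq:rail2} give
\begin{equation}\label{eq:chain}
b_0=g_0+h_0,\qquad R_0b_0=b_0^2+g_0^2,\qquad h_j^2=R_{j-1}b_j,\qquad R_j=R_{j-1}-2h_j
\end{equation}
for $j\ge1$, where $b_1=b_0/16$ and $b_j=h_{j-1}/16$ for $j\ge2$.

If $g_0=h_0=0$, then all $b_j$ and $h_j$ vanish and all $R_j$ are equal. Lemma~\ref{lem:lock}(b) forces $R_N=0$, and so every weight vanishes.

Otherwise~\eqref{eq:chain} gives $b_0R_0\ne0$. Put $u_0=b_0/R_0=b_0^2/(b_0^2+g_0^2)\le1$. Suppose inductively that $R_{j-1}\ne0$ and $u_{j-1}\le1$. Then $v_j=h_j/R_{j-1}$ satisfies $v_j^2=u_{j-1}/16$, so $u_{j-1}\ge0$ and $|v_j|\le1/4$. Hence $R_j\ne0$, and $u_j:=h_j/R_j=v_j/(1-2v_j)\le1/2$. Solving backward gives
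\[
u_{j-1}=\psi(u_j),\qquad \psi(u)=\frac{16u^2}{(1+2u)^2}.
\]
The lock forces $0<u_N<1/32$. Since $0<16\psi(u)\le(16u)^2$ for $u>0$, we get $0<16u_0<2^{-2^N}$. Thus $g_0\ne0$, and $\xi=b_0/g_0=1+h_0/g_0$ satisfies
\[
0<\xi^2=\frac{u_0}{1-u_0}<\frac{\delta^2}{8}.
\]
This proves~(a).

The lock has a good extension whenever $u_N\in[1/256,1/64]$. The function $\psi(u)/u$ increases on $(0,1/2)$, and so does $1/(1-u)$. Hence the corresponding values of $\xi^2$ fill an interval whose endpoints have ratio at least $4$. The positive values of $\xi$ therefore include an interval $[\eta,2\eta]$. For these, choose all $v_j>0$. Then all $b_j$ and $R_j$, the $h_j$ with $j\ge1$, and $L_0=(1/\xi-\xi-2)g_0$ have the sign of $g_0$. The stubs $g_j=(v_j^2-v_j)R_{j-1}$ have the opposite sign. The Jacobian of~\eqref{eq:rail} in $L_0,b_0,R_0$ is nonsingular because $b_0\ne0$. Lemmas~\ref{lem:fan}, \ref{lem:lock} and~\ref{lem:turn} cover the other vertices.
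\end{proof}

\subsubsection{The Bus}

Write $n=2H$, so $H\ge3$. The bus has a vertex at each integer point $(i,j)$ with $i+j$ even, $0\le j\le H$, and $i$ between $0$ and a last column to be chosen. A vertex with $0<j<H$ is a lattice vertex whose outputs $x',y',z'$ have vectors $(1,1),(2,0),(1,-1)$ and lead to its neighbors. In the top row, the two upper diagonals are replaced by one stub with vector $(1/3,1)$. In the bottom row, the two lower diagonals are replaced by one stub with vector $(-1/3,-1)$.

A vertex in the top or bottom row is a fan vertex. Its inputs are a diagonal $a$ and a horizontal $y$, and its outputs are a diagonal $a'$, a horizontal $y'$ and the stub $o$. With $c=3/2$ at the top and $c=3$ at the bottom, its equations are
\begin{equation}\label{eq:edge}
a'=(c-1)a+c(y-y'),\qquad o=a+a',\qquad y'^2=(a+y)^2-a^2/c .
\end{equation}

Outputs with no vertex to go to are short stubs. On the left, cut the $n+1$ incoming creases at first coordinate $-1/2$. These are the \emph{entries}. Their free ends have heights $0,\frac12,1,\dots,H$.

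The \emph{background} gives weight $6$ to rising diagonals, $3$ to falling diagonals, $-2$ to the inner rows, $-1$ to the top and bottom rows, and $9$ to the stubs $o$. It satisfies~\eqref{eq:lattice} and~\eqref{eq:edge}. Let $\beta_i$ be the weight of the $i$th entry from the bottom, divided by its background value. We represent $\xi\in\R^n$ by
\begin{equation}\label{eq:entries}
\beta_1=1,\qquad \beta_{i+1}=(1-\xi_i)\beta_i .
\end{equation}
For small $\xi$, give every middle output its background sign. By Lemma~\ref{lem:fan} this defines a solution that is analytic in $\xi$, the \emph{main branch}. For a weight $b$ with nonzero background value, let $\hat b$ be the linear form $db/b$ at $\xi=0$.

\begin{lemma}\label{lem:busbranch}
If the entries have their background values, then in every solution all vertices outside the last column have their background outputs.
\end{lemma}
\begin{proof}
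Consider the first column in which some vertex takes the wrong branch, and suppose it is not the last. The horizontal inputs of the next column have their background values.

A wrong inner vertex has $y'=2$ and $x'=2$. The vertex receiving this diagonal would need $y'^2=-4$ if it is inner, and $y'^2=1-8/3$ if it is in the top row. So all inner vertices of the column are correct.

A wrong top or bottom vertex has $y'=1$ and $a'=0$. Since $H\ge3$, the other diagonal entering the receiving vertex comes from an inner vertex. Its inputs are therefore $(6,-2,0)$ or $(0,-2,3)$. Both give $y'^2<0$ in~\eqref{eq:lattice}.
\end{proof}

The next lemma says that all of $\xi$ is visible from any long enough part of the top boundary. Its proof is the eigenvector test for observability from control theory~\cite{hautus}.

\begin{lemma}\label{lem:observe}
If $b_1,\dots,b_{n+1}$ are the weights of consecutive top stubs, then the forms $\hat b_i-\hat b_{i+1}$ are a basis of the linear forms on $\R^n$.
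\end{lemma}
\begin{proof}
Linearize at the background. In this proof, letters denote perturbations of weights. The linear equations are unchanged, and the quadratic ones become
\begin{equation}\label{eq:linear}
\begin{aligned}
-2(y+y')&=(x'+y')+4(z+y)&&\text{(inner)},\\
-y'&=a+5y&&\text{(top)},\\
-y'&=a+2y&&\text{(bottom)}.
\end{aligned}
\end{equation}
At each kind of vertex the inputs determine the outputs. Conversely, if the outputs other than $o$ vanish, then so do the inputs. Hence advancing by two columns is an invertible linear map $\Theta$ on the $n+1$ perturbations crossing a vertical line.

We claim that a linearized solution vanishing on $n+1$ consecutive top stubs is zero. By the Cayley--Hamilton theorem, the states whose next $n+1$ top stubs vanish form a $\Theta$-invariant subspace. If this subspace is nonzero, it contains a complex eigenvector, with eigenvalue $\lambda\ne0$. This gives a nonzero linearized solution on the two-way infinite strip that vanishes on all top stubs and is multiplied by $\lambda$ every two columns.

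Suppose this solution vanishes on all creases above row $j\ge1$, as it does for $j=H$. Take a vertex of row $j$ with horizontal input $Y$. We have $o=0$ if $j=H$, and $z=x'=0$ otherwise. In both cases the equations give diagonal input $-3Y$, horizontal output $-2Y$, and diagonal output $3Y$.

If $Y\ne0$, then $\lambda=-2$. The next vertex in row $j-1$ then receives $3Y$ from above, sends $6Y$ upward, and has $y'=-2y$. If this vertex is inner,~\eqref{eq:linear} reads $2y=(6Y-2y)+4(3Y+y)$, so $Y=0$. If it is in the bottom row, the first equation of~\eqref{eq:edge} gives $y'=y$. Then $y=y'=0$, and~\eqref{eq:linear} again gives $Y=0$.

So the solution vanishes on all creases above row $j-1$. By induction it vanishes above row $0$. There $y'=y$ and $-y'=2y$, so it vanishes everywhere. This contradiction proves the claim.

Now suppose all the forms $\hat b_i-\hat b_{i+1}$ vanish on a vector $\xi$. On these stubs, the corresponding linearized solution agrees with a multiple of the background. By homogeneity the background is itself a linearized solution, so the two agree everywhere. By~\eqref{eq:entries}, $\xi=0$.
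\end{proof}

\subsubsection{Readers}

A \emph{rail} is a straight path of rail vertices $1,\dots,k$ with a common vector $\vec d$. Vertex $i$ receives an existing stub $b_i$ from below, and $\vec u$ is the vector of that stub. It has $L=X_{i-1}$ and $R=X_i$. The first vertex has no crease $L$, so $X_0=0$. We call $X_k$ the \emph{result} of the rail.

A \emph{reader} has three rails, each above the previous one, over three adjacent blocks of $2n+3$ top stubs of the bus. Rail~1 receives the right block. Rail~2 receives the middle block, followed by all creases $g,h$ of rail~1. Rail~3 receives the left block, followed by all creases $g,h$ of rail~2. Every pair $(g,h)$ on rail~3 gets a lock. Each vertex of rail~1 or~2 thus has two \emph{children} on the next rail, the first receiving its crease $g$ and the second its crease $h$.

The three results $x,y,z$ meet at a \emph{test vertex}, which is a lattice vertex with $y'$ omitted. It has stubs of weights $x+y$ and $z+y$, and imposes the equation
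\begin{equation}\label{eq:test}
y^2-2(x+y)(z+y)=0 .
\end{equation}

\begin{lemma}\label{lem:reader}
Given rational linear forms $\lambda_1,\lambda_2,\lambda_3$, one can construct in polynomial time a reader without crossings that has the following properties.
\begin{enumerate}[label=(\alph*),nosep]
\item Ignoring~\eqref{eq:test}, the main branch extends analytically to the rails and locks, with nonsingular output Jacobians. The result of rail $j$ is $\lambda_j(\xi)+O(\|\xi\|^2)$. All other weights of the rails and locks have nonzero background values of known signs.
\item In any sequence of solutions whose entries satisfy~\eqref{eq:entries} with $\xi\to0$, the weights at the rail vertices are eventually those of the main branch.
\end{enumerate}
\end{lemma}
\begin{proof}
We design rails 1, 2, 3 in turn. Except inside differentials, $b_i$ and $X_i$ denote background values.

\emph{One vertex.} Suppose that $\mu_i\notin\{0,1,2\}$ is rational and
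\begin{equation}\label{eq:sign}
\mu_i(X_{i-1}+X_i)/b_i>0 .
\end{equation}
Set
\begin{equation}\label{eq:param}
w_i=\frac1{1-\mu_i},\qquad
D_i=\frac{X_{i-1}+X_i}{b_i\mu_iw_i^2},\qquad
s_i=\frac{2X_{i-1}}{b_i}-\frac{X_{i-1}+X_i}{b_i\mu_i}.
\end{equation}
Then $D_i>0$ and $w_i\notin\{0,\pm1\}$, and $(g,h)=(1-w_i,w_i)b_i$ solves~\eqref{eq:rail}. This is the background at the vertex. The wrong branch has $(g,h)=(1+w_i,-w_i)b_i$.

Divide~\eqref{eq:rail2} by $b^2$ and differentiate. Since $(w_i-1)/w_i=\mu_i$, we get $d(R/b)=\mu_i\,d(L/b)$, that is,
\[
dX_i-X_i\hat b_i=\mu_i\,(dX_{i-1}-X_{i-1}\hat b_i).
\]
We take the background value $X_k=0$. With $\Lambda_i=\mu_{i+1}\cdots\mu_k$, the recurrence gives
\begin{equation}\label{eq:result}
dX_k=\sum_{i=1}^{k-1}c_i(\hat b_i-\hat b_{i+1}),\qquad c_i=X_i\Lambda_i .
\end{equation}

\emph{The right part of a rail.} Put $m=2n+2<k$. The vertices $i>m$ include all children of the rail below, and we use them to reject its wrong branches. For $m\le i<k$ start with $X_i=\pm i$. For $i>m$, choose an integer $\mu_i$ with $|\mu_i|\ge3$ and the sign required by~\eqref{eq:sign}.

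Suppose vertex $i$ is a first child. The wrong branch of its parent replaces $b_i$ by a known value $\tilde b_i\notin\{0,b_i\}$. Choose the sign of $X_{i-1}$ so that $X_{i-1}/\tilde b_i<X_{i-1}/b_i$. Once all these signs are fixed, take $|\mu_i|$ so large that
\begin{equation}\label{eq:reject}
2X_{i-1}/\tilde b_i<s_i .
\end{equation}
By~\eqref{eq:rail2}, vertex $i$ then has no solution with inputs $X_{i-1}$ and $\tilde b_i$.

Next multiply $X_m,\dots,X_{k-1}$ by a common small positive rational. This preserves~\eqref{eq:sign} and~\eqref{eq:reject}, and scales $s_i$ and $D_i$ for $i>m$. We can thus arrange that each child $i$ satisfies
\begin{equation}\label{eq:narrow}
|s_i|,\ |s_i+D_i|<D/8,
\end{equation}
where $D$ is the parameter of its parent.

\emph{The left part of a rail.} The coefficients $c_i$ with $i\ge m$ are now fixed. By Lemma~\ref{lem:observe}, the forms $\hat b_i-\hat b_{i+1}$ with $i<m$ contain two disjoint bases. So they span, and each is a combination of the others. By linear algebra we can find \emph{nonzero} rationals $c_1,\dots,c_{m-1}$ for which the sum in~\eqref{eq:result} is the required form $\lambda_j$.

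For $i=m,m-1,\dots,2$, put
\[
X_{i-1}=\theta X_i,\qquad \mu_i=\frac{c_{i-1}}{X_{i-1}\Lambda_i},\qquad\text{with }\theta\in\{\pm\tfrac12,\pm\tfrac13,\pm\tfrac14\}.
\]
The left side of~\eqref{eq:sign} is $c_{i-1}(1+\theta)/(\theta\Lambda_ib_i)$, so one sign of $\theta$ makes it positive. At least one of the three values of that sign gives $\mu_i\notin\{1,2\}$. Finally take $\mu_1=\pm3$ as~\eqref{eq:sign} requires.

\emph{The locks.} At vertex $i$ of rail~3, take $r=w_i/(1-w_i)$. The wrong branch has $g\ne0$ and a different ratio $h/g$. Choose $\sigma$ so close to $1$ that this ratio violates Lemma~\ref{lem:lock}(b). Lemmas~\ref{lem:fan} and~\ref{lem:lock} now give~(a).

\emph{The drawing.} Put the test vertex at height $H+\frac12$, one unit to the right of the point where the last stub of the right block reaches that height. Give the rails the vectors $\vec d_1=(1,0)$, $\vec d_2=(2,-\epsilon)$ and $\vec d_3=(1,-\epsilon)$. Draw rail $j$ on the ray from the test vertex in direction $-\vec d_j$. Since $\vec d_2=\vec d_1+\vec d_3$, the test equation is~\eqref{eq:test}.

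None of the numbers chosen above depends on $\epsilon$. As $\epsilon\to0^+$, the vector of each crease entering a rail from below tends to a vector with second coordinate $1$. So the creases between rails become short, and those descending from different bus stubs stay apart. The creases $g,h$ of a single vertex diverge. By~\eqref{eq:narrow}, so do the pairs leaving the two children of a vertex of rail~1. For small $\epsilon$, therefore, each rail receives its creases in the stated order and without crossings. The locks fit in small neighborhoods of the vertices of rail~3.

All numbers have polynomial bit length. Indeed, the forms $\hat b$ on the bus come from polynomially many products of matrices with entries of constant size. Each of the three rails then needs only rational linear algebra, the products $\Lambda_i$, and the displayed formulas and inequalities.

\emph{Proof of (b).} By Lemma~\ref{lem:fan}, the weights on the bus and rails are bounded along the sequence. Consider a limit point. By Lemma~\ref{lem:busbranch}, the bus stubs entering the reader have their background values, provided that we use no stub of the last column.

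The rail vertices form a forest under the child relation. Traverse it in preorder, taking roots from left to right, and suppose $v$ is the first vertex whose outputs differ from the background. Its parent and its left neighbor, if present, come earlier. So $v$ has background inputs and takes the wrong branch. If $v$ is on rail~3, its lock is violated by terms of the sequence close to the limit point. Otherwise, the left neighbor of the first child of $v$ also precedes $v$. That child then has the inputs excluded by~\eqref{eq:reject}.

Hence the weights converge to the background, on the rails and on the bus before its last column. The middle outputs eventually have their background signs, and these signs determine the main branch.
\end{proof}

\subsection{The Proof (Layout)}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Membership is Lemma~\ref{lem:member}. For hardness, take the forms of Lemma~\ref{lem:algebra}.

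\emph{The core.} Build a bus long enough to hold one reader for each $q_j$, on disjoint blocks before the last column. Give reader $j$ the forms
\[
\lambda_1=A_j-C_j,\qquad \lambda_2=C_j,\qquad \lambda_3=B_j/2-C_j .
\]
Call the bus together with the readers the \emph{core}. On the main branch, the left side of~\eqref{eq:test} in reader $j$ is an analytic function
\begin{equation}\label{eq:residual}
F_j(\xi)=q_j(\xi)+O(\|\xi\|^3).
\end{equation}
We prescribe a sign for every crease of the core. At a test vertex, $x$ is negative and the other four weights are positive. All other creases get their background signs.

Consider the following two statements about a number $\eta>0$.
\begin{description}
\item[$\Phi_1(\eta)$:] The core has a solution with entries~\eqref{eq:entries}, where $0<|\xi_i|\le\eta$ for all $i$.
\item[$\Phi_2(\eta)$:] The core has a regular solution with the prescribed signs and with entries~\eqref{eq:entries}, where $\xi\in(\eta,2\eta)^n$.
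\end{description}

For a no-instance, $\Phi_1(\eta)$ is false for all sufficiently small $\eta$. Otherwise there is a sequence of solutions with $0\ne\xi\to0$. By Lemma~\ref{lem:reader}(b), eventually $F_j(\xi)=0$ for all $j$. By~\eqref{eq:residual}, a limit point of $\xi/\|\xi\|$ is then a nonzero common zero of the $q_j$, which is impossible.

For a yes-instance, $\Phi_2(\eta)$ is true for all sufficiently small $\eta$. To see this, let $\zeta^*$ be the zero from Lemma~\ref{lem:algebra}(b). The functions $\eta^{-2}F_j(\eta\zeta)$ are analytic near $(\eta,\zeta)=(0,\zeta^*)$ and equal $q_j(\zeta)$ at $\eta=0$. The implicit function theorem gives common zeros $\xi=\eta\zeta(\eta)$ of the $F_j$, with $\zeta(\eta)\to\zeta^*$, at which the $dF_j$ are independent. All equations of the core other than the tests~\eqref{eq:test} can be solved nonsingularly for the weights other than the entries. So independence of the $dF_j$ implies regularity. At $\zeta^*$ we have $0<2C_j<B_j$, and hence $0<A_j<C_j$. This gives the prescribed signs at the test vertices. The other signs follow by continuity.

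Both statements have existential formulas of polynomial length; regularity is the existence of a right inverse of the Jacobian. By Lemma~\ref{lem:small}, we can compute a polynomially bounded $N$ such that both conclusions hold for all $0<\eta\le\delta=2^{-2^{N-1}}$. The core does not depend on $N$.

\emph{Attaching the clamps.} Let $E_i=(-\frac12,\frac{i-1}2)$ be the free end of entry $i$, and put $K_i=(-\frac58,\frac{2i-1}4)$ for $0\le i\le n+1$. Attach a turn at $E_i$, directed toward $K_i$, with $\kappa<0$. The continuation of the entry lies strictly inside the angle $K_{i-1}E_iK_i$. For small $|\kappa|$, so do the creases $g$ and $h$ of the turn. Cut these two creases with a line through $K_{i-1}$ and a point of $E_iK_i$ near $E_i$, and build the lock of the turn on this line. Its tail then points at $K_{i-1}$.

For $1\le i\le n$, extend the outgoing stub of turn $i$ and the tail of turn $i+1$ to meet at $K_i$. They close a face whose angle at $K_i$ is less than $\pi$. Their weights are fixed negative multiples of the weights of entries $i$ and $i+1$. The background signs of the entries alternate. After rescaling the two vectors, the weights are therefore $(g_0,h_0)=\pm(\beta_i,-\beta_{i+1})$. Attach a clamp with parameter $N$ in a small neighborhood of $K_i$. The quantity that it controls is
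\[
1+h_0/g_0=1-\beta_{i+1}/\beta_i=\xi_i .
\]

\emph{The paper.} Make all remaining stubs short. We have a connected plane graph of maximum degree six. Its bounded faces are the triangles of the bus, locks and clamps, the faces between consecutive entries, the faces between consecutive creases entering a rail from below, and two faces at each test vertex. None of these contains a stub.

Replace each vertex other than a free end by a small square, and each edge by a thin rhombus with that edge as its long diagonal. Take the union and fill its holes. This is a simple polygon $M$ with the free ends on its boundary and the rest of the graph in its interior. So the second-order equations on $M$ are exactly the ones we have studied. Each small length need only be chosen relative to the distances and angles of a rational drawing already made, and these choices are nested to constant depth. The whole construction thus takes polynomial time.

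The prescribed signs on the core extend to the turns and clamps by Lemmas~\ref{lem:turn} and~\ref{lem:clamp}(b). This is the mountain--valley assignment that the reduction outputs.

\emph{Yes-instances.} Take $\eta$ from Lemma~\ref{lem:clamp}(b). Since $\eta\le\delta$, the statement $\Phi_2(\eta)$ holds. Its solution has good extensions to all turns and clamps. We obtain a regular solution of the whole pattern, with no zero weight and with the assigned signs. Lemma~\ref{lem:lift} gives the required motion.

\emph{No-instances.} Take any solution of the whole pattern. By Lemma~\ref{lem:clamp}(a), the entries are either all zero or all nonzero. In the second case, scale the solution so that $\beta_1=1$. The clamps give $0<|\xi_i|\le\delta$ for all $i$, which is impossible because $\Phi_1(\delta)$ is false. So all entries vanish. Lemma~\ref{lem:fan} then makes the bus and rails vanish, and hence the stubs of the test vertices. Lemmas~\ref{lem:lock}, \ref{lem:turn} and~\ref{lem:clamp} do the same for the locks, turns and clamps. Thus zero is the only solution, and by Lemma~\ref{lem:lift} the unfolded state is isolated.
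\end{proof}

\section{Conclusion}

Rigid foldability from the unfolded state is \ER-complete whether creases are optional, required, or assigned (Theorem~\ref{thm:main}). Using all creases, it is strongly NP-hard already for flat-foldable vertices of degree four on convex paper (Theorem~\ref{thm:strong}).

The proof of Theorem~\ref{thm:main} uses nonconvex paper and coordinates written in binary. We do not know whether \ER-hardness holds on a square, or with coordinates written in unary. Theorem~\ref{thm:strong} concerns exact folding. It does not settle the finite-precision problem of~\cite{source} when the tolerance is inverse polynomial.

\end{document}
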